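\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\begin{document}

\title[Minimal cup homology and generic cubic forms]{The minimal cup homology of a three-manifold\\ and the homology of a generic cubic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mark proved that the rank $h(Y)$ of the cup homology of a closed oriented $3$-manifold with first Betti number $n$ is at least an explicit number $L(n)$ of order $3^{n/2}$. We prove that $L(n)$ is the exact minimum for every even $n$, and for every $n\equiv3\pmod 4$ except possibly $19$ and $35$. For $n\equiv1\pmod4$, $n\geq 5$, the minimum lies between $L(n)+1$ and $\frac{10}{9}L(n)$. The underlying algebraic result is that multiplication by a general cubic form on an exterior algebra with $n$ generators is exact in every degree $k$ with $|2k-n|>3$. It yields the cubic case of a conjecture of Moreno-Soc\'ias and Snellman for $n\not\equiv 1\pmod 4$, $n\neq 19,35$, and determines all but one coefficient of the Hilbert series in the remaining cases.
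\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a closed oriented $3$-manifold with $b_1(Y)=n\geq1$. The triple cup product is a cubic form $\mu_Y\in\Lambda^3H^1(Y;\Z)^*$. Mark \cite{Mark} defined the cup homology of $Y$ using contraction with $\mu_Y$ on $\Lambda H^1(Y;\Z)$. His invariant $h(Y)$ is half the total rank of the homology of this contraction. By \cite[\S35]{KM} and \cite{KLT}, it is also the rank in each degree of the Heegaard Floer group $HF^\infty(Y,\mathfrak s)$ for torsion $\mathfrak s$. The main theorem of \cite{Mark} is
\[
L(n)\le h(Y)\le 2^{n-1},\qquad
L(n)=\begin{cases}3^{(n-1)/2}&n\text{ odd},\\ 2\cdot3^{n/2-1}&n\text{ even}.\end{cases}
\]
The upper bound is attained by $\#^nS^1\times S^2$. The lower bound comes from Euler characteristics, and the theorem leaves open the value of
\[
h_{\min}(n)=\min\{h(Y): b_1(Y)=n\}.
\]

This is an algebraic problem. For $f\in\Lambda^3V$ with $V=\C^n$, let $H(f)=\Ann(f)/(f)$ be the homology of multiplication by $f$ on $\Lambda V$, and let $P_f(t)$ be its Poincar\'e polynomial. Multiplication is the transpose of contraction, so $h(Y)=\frac12P_{\mu_Y}(1)$. Sullivan \cite{Sul} proved that every integral cubic form is $\mu_Y$ for some $Y$. Integral forms are Zariski dense and $P_f(1)$ is upper semicontinuous. Hence
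\begin{equation}\label{eq:hmin}
h_{\min}(n)=\tfrac12P_f(1)\qquad\text{for general }f\in\Lambda^3\C^n.
\end{equation}
Knowing $P_f$ is equivalent to knowing the Hilbert series of $\Lambda V/(f)$, which equals
\begin{equation}\label{eq:HS}
\frac{(1+t)^n+t^3P_f(t)}{1+t^3}.
\end{equation}

\subsection*{Previous results}
Moreno-Soc\'ias and Snellman \cite[Conjecture 6.2]{MS} conjectured a formula for \eqref{eq:HS} for general $f$. Lundqvist and Nicklasson \cite{LN} verified it for $n\le17$ with the aid of a computer. They also found a parity obstruction which, through \eqref{eq:hmin}, gives $h_{\min}(n)\geq L(n)+1$ for $n\equiv1\pmod4$, $n\geq 5$.

The space $H(f)$ is also the space of ground states of the $\mathcal N=2$ supersymmetric SYK model \cite{FGMS}. Its concentration in the middle degrees is called R-charge concentration in \cite{CCSY}. It is supported by numerical evidence and is stated as an expectation in \cite[\S2.2]{CV}.

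For large $n$, the best rigorous bound I know comes from Cartan $3$-forms of Lie algebras. Chen \cite{Chen} computed $P_f=(3t)^{N(N-1)/2}(1+t)^N$ for the Cartan form of $\mathfrak{gl}_N$. This implies $h_{\min}(n)\le e^{O(\sqrt n)}L(n)$, and it confines the homology of a general form to $O(\sqrt n)$ degrees.

\subsection*{New results}

\begin{mainthm}\label{thmA}
\begin{enumerate}
\item If $n$ is even, or if $n\equiv3\pmod4$ and $n\ne19,35$, then
\[
h_{\min}(n)=L(n).
\]
\item If $n\equiv1\pmod4$ and $n\geq5$, then $L(n)+1\le h_{\min}(n)\le\frac{10}9L(n)$.
\item If $n=19$ or $35$, then $L(n)\le h_{\min}(n)\le\frac43L(n)$.
\end{enumerate}
\end{mainthm}

By \eqref{eq:hmin}, this follows from the next theorem.

\begin{mainthm}\label{thmB}
Let $f$ be a general cubic form in $n\geq2$ variables.
\begin{enumerate}
\item If $n=2m+2$, then $P_f(t)=(3t)^m(1+t)^2$.
\item If $n=2m+1$, then $P_f(t)=(3t)^m(1+t)+u_n\,t^{m-1}(1+t^3)$ with $0\le u_n\le3^{m-1}$.
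\item If $n\equiv3\pmod4$ and $n\neq19,35$, then $u_n=0$.
\item If $n=2m+1\equiv1\pmod4$, then $u_n$ is odd and $u_n\le3^{m-2}$.
\end{enumerate}
\end{mainthm}

The lower bounds in Theorem \ref{thmA} and the parity of $u_n$ come from \cite{Mark} and \cite{LN}. The equalities and upper bounds are new beyond the computed range. Theorem \ref{thmB} proves R-charge concentration for cubic supercharges for every $n$. It also proves \cite[Conjecture 6.2]{MS} for all $n$ in Theorem \ref{thmA}(1). I do not determine $u_{19}$, $u_{35}$, or the exact value of $u_n$ for $n\equiv1\pmod 4$. The computations in \cite{LN} suggest that the last is $1$ except for $u_9=3$.

\subsection*{Outline}
Call $f$ \emph{thin} if $H(f)$ lies in degrees within $1$ of $n/2$. Suppose $f,f'$ are thin forms in disjoint sets of variables, each of odd size. To get a thin form $f+f'+x\omega$, where $x$ is a new variable, it suffices that the quadric $\omega$ induce an isomorphism from the bottom to the top of $H(f)\otimes H(f')$. Section \ref{sec:double} shows that the existence of such an $\omega$ passes to the larger forms, which settles $n=2^k-1$. Sections \ref{sec:models} and \ref{sec:rules} use Massey products to join forms of unequal sizes. Section \ref{sec:base} checks one base case by hand, and Section \ref{sec:end} completes the induction. No computer calculation is used.

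\section{Preliminaries}

We work over $\C$, and ``general'' means ``in a dense Zariski open set''.

A \emph{system} is a pair $(C,\cA)$ of the following kind. The finite-dimensional space $C=\bigoplus C^r$ is graded by $\Z$ or by $\frac12+\Z$, and we call $r$ the \emph{charge}. The graded-commutative algebra $\cA$ acts on $C$ with $\cA^dC^r\subset C^{r+d}$. Every $D\in\cA^3$ has square zero, and $(H(C,D),\cA)$ is again a system.

The basic example is $(\Lambda V,\Lambda V)$ with $\dim V=n$, where $\Lambda^kV$ has charge $k-n/2$. Superscripts on $H(f)$ always denote charge. Tensor products follow the Koszul sign rule, and charges add. Taking the coefficient of a fixed top-degree form gives a perfect pairing $(v,v')\mapsto\int vv'$ between $H^r(f)$ and $H^{-r}(f)$.

A system is \emph{thin} if $C^r=0$ for $|r|>1$, and $f$ is thin if $H(f)$ is. For every $f$ we have $P_f\equiv(1+t)^n \pmod{1+t^3}$. Modulo $1+t^3$ we have $(1+t)^3\equiv3t(1+t)$, and any three consecutive powers of $t$ are linearly independent. So a thin form has
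\begin{equation}\label{eq:thin}
P_f=(3t)^m(1+t)\quad(n=2m+1),\qquad P_f=(3t)^m(1+t)^2\quad(n=2m+2).
\end{equation}

Put $C^\pm=C^{\pm1/2}$ if the charges are half-integers, and $C^\pm=C^{\pm1}$ if they are integers. Let $\cK(C)\subset\Hom(C^-,C^+)$ be the space of maps given by $\cA^1$ in the first case and by $\cA^2$ in the second. Write $\cK(f)=\cK(H(f))$.

\begin{defn}
A \emph{matrix space} is a linear subspace $\cM\subset\Hom(E^-,E^+)$. Two matrix spaces are \emph{coupled}, written $\cM\sim\cM'$, if some element of $\cM\otimes\cM'$ is an isomorphism $E^-\otimes E'^-\to E^+\otimes E'^+$.
\end{defn}

This relation is symmetric, but it is not an equivalence relation.

We use the following standard fact, which we call \emph{openness}. In an algebraic family of complexes over an irreducible variety, the locus where $\dim H^r$ is minimal is open. On that locus $H^r$ is a vector bundle, and algebraic families of chain maps induce bundle maps. Thus thinness is an open condition, and so is being coupled, on the locus where the dimensions of $H^\pm$ are minimal. A thin member of a family has minimal homology in every charge, since each of its nonzero homology groups is accounted for by an Euler characteristic.

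We also need a standard form of homological perturbation.

\begin{lemma}\label{lem:pert}
Let $(C,\cA)$ be a system, let $D,D'\in\cA^3$, and put $\bar H=H(H(C,D),D')$ and $H_t=H(C,D+tD')$. Then $\dim H_t^r\le\dim\bar H^r$ for all $r$ and general $t$. If $\bar H$ is thin and $\cK(\bar H)\sim\cM$, then $\cK(H_t)\sim\cM$ for general $t$.
\end{lemma}

\begin{proof}
Choose a graded splitting $C=H\oplus DB\oplus B$ with $H\oplus DB=\ker D$, and put $D_t=D+tD'$. For $t$ in a Zariski neighbourhood of $0$ we have $C=H\oplus D_tB\oplus B$. Let $p_t$ be the projection onto $H$. Its kernel is an acyclic subcomplex. The quotient differential on $H$ is $t\delta_t$, where $\delta_t=p_tD'|_H$.

The subcomplex $\{v\in H\oplus B: D_tv\in H\oplus B\}$ maps isomorphically to $H$ under $p_t$. Let $i_t$ be the inverse. For homogeneous $q\in\cA$, the operator $p_tqi_t$ commutes in the graded sense with $t\delta_t$, hence with $\delta_t$. We thus have an algebraic family of complexes $(H,\delta_t)$ with chain maps $p_tqi_t$. Its homology is $\bar H$ at $t=0$ and $H_t$ at $t\ne0$, and in both cases $p_tqi_t$ induces $q$. Now apply openness.
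\end{proof}

For $s\geq1$, let $\cK_s$ denote $\cK(f)$ for a general form $f$ in $4s-1$ variables. Let $\cQ_s$ denote $\cK(F)$ for a general form $F$ in $4s$ variables. Different occurrences of these symbols refer to independently chosen general forms. By openness, a coupling between two such spaces can be verified on a single pair of thin forms.

\begin{defn}
An integer $s\geq1$ is \emph{good} if the general form in $4s-1$ variables is thin and $\cK_s\sim\cK_s$. For $a\geq 1$ and good $b$, write $a\succ b$ if the general form in $4a$ variables is thin and $\cQ_a\sim\cK_b$.
\end{defn}

Our aim is to prove that every $s\neq5,9$ is good.

\section{Doubling}\label{sec:double}

Let $E_i=E_i^-\oplus E_i^+$ for $i=1,2$, with charges $\pm\frac12$, and let $E_3=\Lambda[x]$. A map $E_i^-\to E_i^+$, extended by zero on $E_i^+$, acts as an odd operator on $S=E_1\otimes E_2\otimes E_3$. For matrix spaces $\cM_i\subset\Hom(E_i^-,E_i^+)$, define
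\[
\Phi(\cM_1,\cM_2)=\{A_1+A_2+cx : A_i\in\cM_i,\ c\in\C\}\subset\Hom(S^{-1/2},S^{1/2}).
\]
If $X:E_1^-\otimes E_2^-\to E_1^+\otimes E_2^+$ is an isomorphism, then $xX$ maps $S^{-3/2}$ isomorphically to $S^{3/2}$. Therefore
\begin{equation}\label{eq:merge}
H(S,xX)=S^{-1/2}\oplus S^{1/2}.
\end{equation}

\begin{lemma}\label{lem:phi}
If $X_i\in\cM_i\otimes\cM_i'$ is an isomorphism for $i=1,2$, then
\[
X_1+X_2+x\otimes x'\in\Phi(\cM_1,\cM_2)\otimes\Phi(\cM_1',\cM_2')
\]
is an isomorphism. In particular these two matrix spaces are coupled.
\end{lemma}

\begin{proof}
Put $X_3=x\otimes x'$, which is also an isomorphism. Write $S^{-1/2}=\bigoplus_{i=1}^3 S_i$, where in $S_i$ only the $i$th factor has positive charge. Write $S^{1/2}=\bigoplus_{j=1}^3\hat S_j$, where in $\hat S_j$ only the $j$th factor has negative charge. Operators $A_k$ on different factors anticommute. So, after changing the signs of some summands, the component $S_i\to\hat S_j$ of $A_k$ is $\epsilon_{ijk}A_k$, where $\epsilon_{ijk}$ is the alternating symbol. The component $S_i\otimes S'_{i'}\to\hat S_j\otimes\hat S'_{j'}$ of $X_1+X_2+X_3$ is then
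\[
\sum_k\epsilon_{ijk}\,\epsilon_{i'j'k}\,X_k .
\]

If $i\neq i'$, the summand $S_i\otimes S_{i'}'$ maps only to $\hat S_{i'}\otimes\hat S_i'$. It does so by the isomorphism $-X_k$, where $k$ is the third index. The three remaining summands $S_i\otimes S_i'$ map to the three summands $\hat S_j\otimes\hat S_j'$. Identify $E_k^-\otimes E_k'^-$ with $E_k^+\otimes E_k'^+$ by $X_k$, for each $k$. This last block becomes
\[
\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}\otimes\mathrm{id},
\]
which is invertible.
\end{proof}

When all six spaces are exterior algebras on one generator, this is the familiar nondegeneracy of the $G_2$ three-form in seven variables.

\begin{lemma}\label{lem:deg}
Let $a,b$ be good, and suppose that the general form in $4(a+b)-1$ variables is thin. Then every matrix space coupled to $\Phi(\cK_a,\cK_b)$ is coupled to $\cK_{a+b}$. Moreover $a+b$ is good.
\end{lemma}

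\begin{proof}
Let $f_1,f_2$ be general forms in disjoint sets of $4a-1$ and $4b-1$ variables. Regard $f_0=f_1+f_2$ as a form in these variables and one more variable $x$. Then
\[
H(f_0)=H(f_1)\otimes H(f_2)\otimes\Lambda[x],\qquad \cK(f_0)=\Phi(\cK_a,\cK_b).
\]
Although $f_0$ is not thin, \eqref{eq:thin} gives
\[
\dim H^{\pm1/2}(f_0)=3\cdot3^{2a-1}\cdot3^{2b-1}=3^{2(a+b)-1}.
\]
This is the value for a thin form, so it is minimal. Openness gives the first assertion. By Lemma \ref{lem:phi} we have $\Phi(\cK_a,\cK_b)\sim\Phi(\cK_a,\cK_b)$. Applying the first assertion to each side gives $\cK_{a+b}\sim\cK_{a+b}$.
\end{proof}

\begin{lemma}\label{lem:R0}
The integer $1$ is good. If $a$ is good, then $a\succ a$. If $a,b$ are good and $a\succ b$, then $a+b$ is good.
\end{lemma}

\begin{proof}
The form $x_1x_2x$ is thin and its matrix space is $\Phi(\C x_1,\C x_2)$. So $1$ is good by Lemma \ref{lem:phi}.

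Adjoining an unused variable to a thin form in $4a-1$ variables gives a thin form in $4a$ variables with the same matrix space. So $a\succ a$ for good $a$.

Suppose $a\succ b$, and take general forms $F$ and $f$ in $4a$ and $4b-1$ variables. The space $H(F+f)=H(F)\otimes H(f)$ has charges $|r|\le\frac32$. The coupling is a cubic form that maps the part of charge $-\frac32$ isomorphically to the part of charge $\frac32$. By Lemma \ref{lem:pert} there is a thin form in $4(a+b)-1$ variables. Now apply Lemma \ref{lem:deg}.
\end{proof}

\section{Massey products and models}\label{sec:models}

Let $f\in\Lambda^3V$ be thin, with $\dim V$ odd. Choose graded spaces of cycles representing $H(f)$. If $v$ is such a cycle and $\alpha\in\Lambda^2V$, then $\alpha v$ is a cycle of charge at least $\frac32$. So we may write
\[
\alpha v=fv_\alpha ,
\]
with $v_\alpha$ bilinear in $v$ and $\alpha$.

Fix $\beta\in\Lambda^2V$ and a new variable $y$, and put $F=f+y\beta$. Then $\tilde v=v+yv_\beta$ is an $F$-cycle. Filtering by powers of $y$ shows that $v\otimes\eta\mapsto\tilde v\eta$ is an isomorphism $H(f)\otimes\Lambda[y]\to H(F)$. In particular $F$ is thin, with $H^-(F)\cong H^-(f)$ and $H^+(F)=yH^+(f)$.

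Every quadric in the enlarged set of variables has the form $\alpha+y\ell$, with $\alpha\in\Lambda^2V$ and $\ell\in V$. For $v\in H^-(f)$ we have
\begin{equation}\label{eq:massey}
(\alpha+y\ell)\tilde v=Fv_\alpha+y\,T_{\ell,\alpha}v,\qquad\text{where}\quad T_{\ell,\alpha}v=\ell v+\alpha v_\beta-\beta v_\alpha .
\end{equation}
The last two terms form a Massey product. Thus $\cK(F)$ is identified with
\[
\cL(f,\beta)=\{T_{\ell,\alpha}:\ell\in V,\ \alpha\in\Lambda^2V\}\subset\Hom(H^-(f),H^+(f)).
\]
If $a$ is good, it follows that $\cQ_a\cong\cL(f,\beta)$ for a general pair $(f,\beta)$ in $4a-1$ variables.

The next definition describes the degenerations from which we can draw conclusions about general forms.

\begin{defn}
A system $(C,\cA)$ is an \emph{$n$-model} if, whenever $D\in\cA^3$ and $H(C,D)$ is thin, the following hold:
\begin{enumerate}
\item the general cubic form $F$ in $n$ variables is thin;
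\item every matrix space coupled to $\cK(H(C,D))$ is coupled to $\cK(F)$ for general $F$.
\end{enumerate}
\end{defn}

By openness, $(\Lambda\C^n,\Lambda\C^n)$ is an $n$-model. By Lemma \ref{lem:pert}, \emph{if $(C,\cA)$ is an $n$-model and $D\in\cA^3$, then $(H(C,D),\cA)$ is an $n$-model.}

\begin{lemma}\label{lem:model}
For $1\le i\le k$, let $f_i\in\Lambda^3V_i$ be thin with $\dim V_i$ odd, and let $\beta_i\in\Lambda^2V_i$. Let $y_1,\dots,y_k$ be nonzero vectors, not necessarily distinct, in a space $W$. Put
\[
C=H(f_1)\otimes\dots\otimes H(f_k)\otimes\Lambda W .
\]
Let $\cA$ be the algebra of operators on $C$ generated by $W$ and the spaces $\cK(f_i)$ in degree $1$, and by the spaces $y_i\cL(f_i,\beta_i)$ in degree $2$. Then $(C,\cA)$ is an $n$-model, where $n=\dim W+\sum\dim V_i$.
\end{lemma}

\begin{proof}
The algebra $\cA$ is graded-commutative, because any two maps $H^-(f_i)\to H^+(f_i)$ compose to zero. Let $V=W\oplus\bigoplus V_i$. For $\eps\neq0$ put
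\[
F_\eps=\sum_i(f_i+\eps y_i\beta_i),\qquad \tilde v=v+\eps y_iv_{\beta_i}\quad\text{for } v\in H(f_i).
\]
The map $v_1\otimes\dots\otimes v_k\otimes\eta\mapsto\tilde v_1\cdots\tilde v_k\,\eta$ sends $C$ to $F_\eps$-cycles. It induces an isomorphism $C\to H(F_\eps)$, as one sees by filtering by powers of the ideal $(W)$ and applying the K\"unneth formula. In this way we obtain, for each $\eps\ne0$, an action of $\Lambda V$ on $C$ that makes $C$ an $n$-model.

If one factor $\tilde v_i$ is replaced by a boundary for $f_i+\eps y_i\beta_i$, the product becomes an $F_\eps$-boundary. Hence the action of a form in $V_i$ and $y_i$ can be computed in $H(f_i+\eps y_i\beta_i)$. There the dependence on $\eps$ is given by the substitution $y_i\mapsto\eps y_i$. We find:
\begin{itemize}
\item $W$ acts by multiplication on $\Lambda W$.
\item A linear form $\ell\in V_i$ acts as $A+\eps y_iA_0$. Here $A\in\cK(f_i)$ is its action on $H(f_i)$, and $A_0$ is an endomorphism of $H(f_i)$ independent of $\eps$.
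\item For $\alpha\in\Lambda^2V_i$ and $\ell\in V_i$, the quadric $\eps^{-1}\alpha+y_i\ell$ acts as $y_iT_{\ell,\alpha}$. This follows from \eqref{eq:massey} on $H^{-1}(f_i+\eps y_i\beta_i)$. Both operators vanish in higher charge.
\end{itemize}
So every homogeneous $q\in\cA$ is the value at $\eps=0$ of a polynomial family of operators $q_\eps$, where $q_\eps$ for $\eps\ne0$ is the action of a form of the same degree.

Suppose $D\in\cA^3$ and $H(C,D)$ is thin. Apply openness to the complexes $(C,D_\eps)$ and the chain maps $q_\eps$. For general $\eps$, the homology $H(C,D_\eps)$ is thin, and any given coupling of $\cK(H(C,D))$ persists. Since the action at $\eps\neq0$ is an $n$-model, both required conclusions follow.
\end{proof}

\section{Four rules}\label{sec:rules}

\begin{prop}\label{prop:rules}
Let $c,c',d$ be good, with $c\succ c'$.
\begin{enumerate}
\item[(R1)] If $c\succ d$ and $c'+d$ is good, then $2c\succ c'+d$.
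\item[(R2)] If $c\succ d$ and $c'\succ d$, then $2c+c'\succ d$.
\item[(R3)] If $c+c'\succ d$, then $3c+c'\succ c+c'+d$.
\item[(R4)] If $c+c'\succ d$, then $4c+2c'\succ d$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:R0}, $c+c'$ is good, and so is $c+c'+d$ in (R3). Let
\[
(e,p,q)=(c,\,c,\,c')\quad\text{(case I)},\qquad (e,p,q)=(2c,\,c+c',\,c+c')\quad\text{(case II)}.
\]
The four rules are the following two statements, in the two cases.
\begin{enumerate}
\item[(a)] If $p\succ d$ and $q+d$ is good, then $e+p\succ q+d$.
\item[(b)] If $p\succ d$ and $q\succ d$, then $e+p+q\succ d$.
\end{enumerate}
We build models using Lemma \ref{lem:model}. A \emph{factor of size $s$ attached to $y$} means a factor $B=H(f_i)$ for which $y_i=y$ and $(f_i,\beta_i)$ is general in $4s-1$ variables. We write $\cK(B)=\cK(f_i)$ and $\cL(B)=\cL(f_i,\beta_i)$. Each coupling used below is a dense open condition on the pairs $(f_i,\beta_i)$, so all of them hold at once.

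\smallskip
\emph{A common tensor factor.} Let $x,y\in W$ be independent. We construct a tensor factor $E=E^-\oplus E^+$ that accounts for $4e-1$ variables. It comes with matrix spaces $\cM,\cM'\subset\Hom(E^-,E^+)$ such that
\begin{equation}\label{eq:fork}
x\cM\subset\cA^2,\qquad y\cM'\subset\cA^2,\qquad\cM\sim\cK_p,\qquad\cM'\sim\cK_q .
\end{equation}

In case I, let $E$ be a factor of size $c$ attached to $y$, and take $\cM=\cK(E)$ and $\cM'=\cL(E)$.

In case II, take two factors $E_1,E_2$ of size $c$, attached to $x$ and $y$ respectively, and a further basis vector $w$ of $W$. Choose an isomorphism $X\in\cK(E_1)\otimes\cK(E_2)$, and pass to homology with respect to $wX\in\cA^3$. The result is again a model. By \eqref{eq:merge}, this step replaces $E_1\otimes E_2\otimes\Lambda[w]$ by its part $E$ of charge $\pm\frac12$, and it leaves all other tensor factors unchanged. Put
\[
\cM=\Phi(\cL(E_1),\cK(E_2)),\qquad\cM'=\Phi(\cK(E_1),\cL(E_2)).
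\]
The operators in $x\cM$ and $y\cM'$ come from $\cA^2$. By Lemma \ref{lem:phi}, $\cM\sim\Phi(\cK_{c'},\cK_c)$ and $\cM'\sim\Phi(\cK_c,\cK_{c'})$. By Lemma \ref{lem:deg}, both are coupled to $\cK_{c+c'}$. This proves \eqref{eq:fork}.

\smallskip
\emph{Proof of} (a). Include a factor $B$ of size $p$ attached to $y$. Then $E\otimes B\otimes\Lambda[x,y]$ is a $4(e+p)$-model. Choose an isomorphism $X_1\in\cM\otimes\cK(B)$. The homology of $xX_1\in\cA^3$ is $U\otimes\Lambda[y]$, where $U$ is the part of $E\otimes B\otimes\Lambda[x]$ of charge $\pm\frac12$. This homology is thin.

The quadrics $y\cM'$, $y\cL(B)$ and $yx$ show that its matrix space contains $\Phi(\cM',\cL(B))$. The latter is coupled to $\Phi(\cK_q,\cK_d)$ by Lemma \ref{lem:phi}, hence to $\cK_{q+d}$ by Lemma \ref{lem:deg}. So $e+p\succ q+d$.

\smallskip
\emph{Proof of} (b). Include also a new basis vector $z$ of $W$ and a factor $B'$ of size $q$ attached to $z$. Then
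\[
C=E\otimes B\otimes B'\otimes\Lambda[x,y,z]
\]
is a $4(e+p+q)$-model. Let $G$ be the homology of a general form in $4d-1$ variables. Choose isomorphisms
\begin{align*}
X_1&\in\cM\otimes\cK(B), & X_2&\in\cL(B')\otimes\cK(G),\\
X_3&\in\cM'\otimes\cK(B'), & X_4&\in\cL(B)\otimes\cK(G).
\end{align*}
On the system $C\otimes G$ consider the cubic operators
\[
\Delta=xX_1+zX_2,\qquad\Delta'=y\,(X_3+X_4+xz).
\]
By \eqref{eq:merge}, the homology of $\Delta$ is $U\otimes U'\otimes\Lambda[y]$, where $U'$ is the part of $B'\otimes G\otimes\Lambda[z]$ of charge $\pm\frac12$. By Lemma \ref{lem:phi}, $X_3+X_4+xz$ is an isomorphism $U^-\otimes U'^-\to U^+\otimes U'^+$. So the homology of $\Delta'$ on $U\otimes U'\otimes\Lambda[y]$ is thin. By Lemma \ref{lem:pert}, we can fix $t$ such that $H(C\otimes G,\Delta+t\Delta')$ is thin.

Now regroup the terms as $\Delta+t\Delta'=D+\Theta$, where
\[
D=xX_1+ty(X_3+xz)\in\cA^3,\qquad\Theta=zX_2+tyX_4\in\cA^2\otimes\cK(G).
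\]
Put $N=H(C,D)$. The complex $C\otimes G$ is the mapping cone of $\Theta:C\otimes G^-\to C\otimes G^+$. Consider the induced maps
\[
\theta_r:N^r\otimes G^-\longrightarrow N^{r+2}\otimes G^+ .
\]
The kernel of $\theta_r$ contributes to the homology of the cone in charge $r-\frac12$, and the cokernel contributes in charge $r+\frac52$. So $\theta_r$ is injective unless $r\in\{0,1\}$, and surjective unless $r+2\in\{-1,0\}$.

If the largest charge occurring in $N$ were at least $2$, injectivity would fail. If the smallest were at most $-2$, surjectivity would fail. Hence $N$ is thin. Also $\theta_{-1}$ is an isomorphism, so $\cK(N)\sim\cK_d$. Since $C$ is a model, $e+p+q\succ d$.
\end{proof}

\section{The base case}\label{sec:base}

\begin{prop}\label{prop:base}
$2\succ1$.
\end{prop}

\begin{proof}
We exhibit a thin form $f$ in seven variables and a quadric $\beta$ with $\cL(f,\beta)\sim\cK_1$.

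\smallskip
\emph{Notation.} Let $R=\C^4$ and let $\nu$ span $\Lambda^4R$. Choose a basis $\omega_0,\dots,\omega_5$ of $\Lambda^2R$ with
\[
\omega_i\omega_j=0\quad(i\neq j),\qquad -\omega_0^2=\omega_1^2=\dots=\omega_5^2=\nu .
\]
Multiplication by $\omega_0$ is an isomorphism $R\to\Lambda^3R$. Define $\gamma_i\in\operatorname{End}R$ by $\omega_i\rho=\omega_0\,\gamma_i\rho$. Then
\begin{equation}\label{eq:cliff}
\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}\qquad(1\le i,j\le5).
\end{equation}
To see this, suppose $\omega\omega_0=0$ and $\omega^2=\nu$. The forms $\omega_0\pm\omega$ are decomposable and have nonzero product. So in some basis $\omega_0=\xi_1\xi_2+\xi_3\xi_4$ and $\omega=\xi_1\xi_2-\xi_3\xi_4$, and the operator attached to $\omega$ has square $1$. Polarizing gives \eqref{eq:cliff}.

Let $A$ have basis $e_1,e_2,e_3$, and put $\tau=e_1e_2e_3$. Define $\hat e_m\in\Lambda^2A$ by $e_ie_k=\sum_m\epsilon_{ikm}\hat e_m$. Let $J_i:A\to\Lambda^2A$ be multiplication by $e_i$, so that $\cK_1$ is spanned by $J_1,J_2,J_3$. On $A\oplus R$ take
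\[
f=\tau+e_1\omega_1+e_2\omega_2+e_3\omega_3,\qquad\beta=\omega_0 .
\]
The complex splits into an \emph{even} and an \emph{odd} part, according to the parity of the degree in $R$.

\smallskip
\emph{The form $f$ is thin.} We check that $f:\Lambda^2\to\Lambda^5$ is an isomorphism. On the even part,
\[
f\hat e_i=\tau\omega_i,\quad f\omega_i=\tau\omega_i+e_i\nu\quad(i=1,2,3),\qquad f\omega_k=\tau\omega_k\quad(k=0,4,5).
\]
On the odd part $f=\omega_0\Gamma$, where
\[
\Gamma=\sum_{i=1}^3J_i\otimes\gamma_i:A\otimes R\longrightarrow\Lambda^2A\otimes R .
\]
For distinct $i,k,m\in\{1,2,3\}$, the invertible operator $\hat\gamma_m=\epsilon_{ikm}\gamma_i\gamma_k$ depends only on $m$. We have
\[
\Gamma\Big(\sum_ke_k\otimes\gamma_ku_k\Big)=\sum_m\hat e_m\otimes\hat\gamma_m\sum_{k\neq m}u_k ,
\]
so $\Gamma$ is invertible. Thus multiplication by $f$ is injective in degree $2$, hence in all degrees at most $2$. By duality $f$ is thin.

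\smallskip
It remains to find $\ell_j\in A$ and $\alpha_j\in\Lambda^2R$ for which
\[
M=\sum_{j=1}^3T_{\ell_j,\alpha_j}\otimes J_j:H^-(f)\otimes A\longrightarrow H^+(f)\otimes\Lambda^2A
\]
is invertible. The map $M$ is the direct sum of an odd and an even square block, and the determinant of each is a polynomial in the $\ell_j$ and $\alpha_j$. So it suffices to make each block invertible for some choice of these parameters.

\smallskip
\emph{The odd block.} Projection identifies the odd part of $H^-(f)$ with $\Lambda^2A\otimes R$. Inclusion identifies $A\otimes\Lambda^3R$ with the odd part of $H^+(f)$. For $v\in\Lambda^2A\otimes R$ we have $v_{\omega_0}=\Gamma^{-1}v$ and $v_{\omega_k}=\Gamma^{-1}\gamma_kv$. By \eqref{eq:massey},
\[
T_{0,\omega_k}=\omega_0(\gamma_k\Gamma^{-1}-\Gamma^{-1}\gamma_k)=\omega_0\,\Gamma^{-1}[\Gamma,\gamma_k]\,\Gamma^{-1}.
\]
Take $\ell_j=0$ and $(\alpha_1,\alpha_2,\alpha_3)=(\omega_1,\omega_2,\omega_4)$, and put $(\gamma_1',\gamma_2',\gamma_3')=(\gamma_1,\gamma_2,\gamma_4)$. We must show that
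\[
\sum_{i,j=1}^3[\gamma_i,\gamma_j']\otimes J_i\otimes J_j
\]
is injective on $R\otimes A\otimes A$.

Write a kernel vector as $\sum_{k,l}\gamma_k\gamma_l'u_{kl}\otimes e_k\otimes e_l$ with $u_{kl}\in R$. The commutator $[\gamma_i,\gamma_j']$ is $0$ if $i=j\le2$, and is $2\gamma_i\gamma_j'$ otherwise. For $k\le3$, the operator $\gamma_j'$ commutes with $\gamma_k$ if $j=k\le2$, and anticommutes with it otherwise. We can therefore remove the invertible factor $2\hat\gamma_m\hat\gamma'_{m'}$ from the coefficient of $\hat e_m\otimes\hat e_{m'}$. Put $x_k=u_{k1}$, $y_k=u_{k2}$ and $z_k=u_{k3}$. The equations become
\[
B_1y+B_2x=0,\qquad B_1z+B_3x=0,\qquad B_2z+B_3y=0,
\]
where
\begin{gather*}
B_1v=(-v_2-v_3,\ v_1,\ v_1),\qquad B_2v=(v_2,\ -v_1-v_3,\ v_2),\\
B_3v=-(v_2+v_3,\ v_1+v_3,\ v_1+v_2).
\end{gather*}
Written out, they are
\begin{align*}
x_2&=y_2+y_3, & y_1&=x_1+x_3, & y_1&=-x_2,\\
z_2+z_3&=-x_2-x_3, & z_1&=x_1+x_3, & z_1&=x_1+x_2,\\
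z_2&=y_2+y_3, & z_1+z_3&=-y_1-y_3, & z_2&=y_1+y_2 .
\end{align*}
They give $x_3=z_2=x_2$ and $y_1=y_3=z_1=-x_2$. The two equations containing $z_3$ then read $z_3=-3x_2$ and $z_3=3x_2$. Hence $x_2=0$, and all the unknowns vanish.

\smallskip
\emph{The even block.} An element $\sum m_{ik}e_i\omega_k$ is a cycle exactly when $(m_{ik})_{1\le i,k\le3}$ is symmetric. The only boundaries in degree $3$ are the multiples of $f$. So the even part of $H^-(f)$ is
\begin{equation}\label{eq:even}
\C\tau\oplus\Sigma\oplus A\omega_0\oplus A\omega_4\oplus A\omega_5,
\end{equation}
where $\Sigma$ corresponds to the traceless symmetric $3\times3$ matrices. Let $SO_3$ rotate $(e_1,e_2,e_3)$ and $(\omega_1,\omega_2,\omega_3)$ simultaneously, fixing $\omega_0,\omega_4,\omega_5$. The summands in \eqref{eq:even} are irreducible, of spins $0,2,1,1,1$.

By duality we regard $T_{\ell,\alpha}$ as the bilinear form
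\[
(v',v)\longmapsto\int v'\ell v+\int f\,(v'_\alpha v_\beta-v'_\beta v_\alpha).
\]
It is skew, because $v,v'$ have degree $3$. Each $J_j$ is likewise a skew form on $A$, so $M$ is a symmetric form. Take $\ell_j=e_j$ and $\alpha_j=t\omega_j$, and write $M=M_0+tM_1$.

We have $e_j\tau=0$ and
\[
\int(e_i\omega_k)\,e_j\,(e_l\omega_{k'})=\epsilon_{ijl}\,\delta_{kk'}\int\tau\omega_k^2 .
\]
So the summands in \eqref{eq:even} are mutually orthogonal for each form $T_{e_j,0}$, and this form vanishes on $\C\tau$. On each other summand it is a nonzero multiple, independent of $j$, of the infinitesimal rotation about $e_j$. On a summand of spin $k\in\{1,2\}$ tensored with $A$, the form $M_0$ is therefore a nonzero multiple of the Casimir cross term. The eigenvalues of that operator are proportional to $k$, $-1$ and $-k-1$. Hence the radical of $M_0$ is exactly $\tau\otimes A$.

Next, $\tau_{\omega_j}=\hat e_j$ and $\tau_{\omega_0}=\omega_0$, so $T_{0,\omega_j}\tau=-\hat e_j\omega_0$. Consequently $M_1$ pairs $\tau\otimes A$ only with $A\omega_0\otimes A$, and
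\[
M_1(\tau\otimes e_l,\ e_j\omega_0\otimes e_m)=\kappa\,\epsilon_{jlm}
\]
for a constant $\kappa\neq0$. This is a perfect pairing of $\tau\otimes A$ with the spin $1$ part of $A\omega_0\otimes A$, and it vanishes on the other two parts. The spin $1$ part is an orthogonal summand for $M_0$, and $M_0$ is nondegenerate on it. So the Schur complement of $M$ on $\tau\otimes A$ is $t^2$ times a nondegenerate form, plus $O(t^3)$. The even block is thus invertible for small $t\ne0$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{sec:end}

\begin{prop}\label{prop:good}
Every positive integer other than possibly $5$ and $9$ is good.
\end{prop}

\begin{proof}
Read the following table from top to bottom. The symbol $[u,v]$ denotes an interval of integers. Rules (R2)--(R4) are listed with their parameters $(c,c',d)$. Rule (R1) derives the row for $2c$ by adding two entries of the row for $c$, provided their sum is already known to be good. The relations $a\succ a$ and the last column come from Lemma \ref{lem:R0}.

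\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{r|l|l|l}
$a$ & values of $b$ with $a\succ b$ & source & newly good\\ \hline
$1$ & $1$ & & $2$\\
$2$ & $1,2$ & Proposition \ref{prop:base} & $3,4$\\
$3$ & $1,3$ & R2$(1,1,1)$ & $6$\\
$4$ & $2,3,4$ & R1 & $7,8$\\
$6$ & $1,2,4,6$ & R2$(2,2,1)$, R1 & $10,12$\\
$7$ & $1,4,6,7$ & R2$(3,1,1)$, R3$(2,1,1)$, R3$(2,1,3)$ & $11,13,14$\\
$8$ & $4,6,7,8$ & R1 & $15,16$\\
$10$ & $3,10$ & R4$(2,1,3)$ & $20$\\
$12$ & $2,4,6,7,8,10,12$ & R1 & $18,19,22,24$\\
$14$ & $2,3,7,[10,14]$ & R4$(3,1,3)$, R1 & $17,21,[25,28]$\\
$16$ & $[10,16]$ & R1 & $[29,32]$\\
$20$ & $13$ & R1 & $33$\\
$22$ & $1$ & R4$(4,3,1)$ & $23$\\
$24$ & $4,[10,20]$ & R1 & $[34,44]$\\
$28$ & $[12,28]$ & R1 & $[45,56]$\\
$48$ & $[14,40]$ & R1 & $[62,88]$
\end{tabular}
\end{center}

In particular every $s\le56$ with $s\neq5,9$ is good. Let $s>56$, and assume that all integers in $[10,s-1]$ are good. The intervals
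\[
[26\cdot2^j,\,32\cdot2^j],\qquad[40\cdot2^j,\,56\cdot2^j],\qquad[62\cdot2^j,\,88\cdot2^j]\qquad(j\geq0)
\]
cover all integers from $52$ on. So we can write $s=2^ja+b$ with $2^ju\le b\le2^jv$, where $(a,u,v)$ is one of
\[
(16,10,16),\qquad(28,12,28),\qquad(48,14,40).
\]
The table gives $a\succ b'$ for all $b'\in[u,v]$. Split $b=\lfloor b/2\rfloor+\lceil b/2\rceil$, and repeat this to depth $j$. Applying (R1) at each level gives $2^ja\succ b$. All integers used in this process lie in $[10,s-1]$ and so are good. By Lemma \ref{lem:R0}, $s$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Part (3) is Proposition \ref{prop:good} together with \eqref{eq:thin}.

\smallskip
(1) By \eqref{eq:thin} and openness, it suffices to find one thin form for each even $n$. For $n=2$ take $f=0$. If $n=4s-2$ with $s\geq2$, write $s=a+b$ with $a,b$ good. One can take $b=1$, except for $s=6,10$, where $b=2$ works. The sum of thin forms in disjoint sets of $4a-1$ and $4b-1$ variables is thin.

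If $n=4s$, thinness is part of the definition of any relation $s\succ b$. For good $s$ we have $s\succ s$. For the two remaining values, R2$(2,1,1)$ gives $5\succ1$ and R2$(3,3,1)$ gives $9\succ1$.

\smallskip
(2) Let $n=2m+1$. Adjoin an unused variable to a thin form in $2m$ variables. The homology of the resulting form lies in charges $|r|\le\frac32$ and has dimension $3^{m-1}$ in charge $-\frac32$. By semicontinuity, a general $f$ has $H^r(f)=0$ for $|r|>\frac32$, and
\[
u_n:=\dim H^{-3/2}(f)=\dim H^{3/2}(f)\le3^{m-1}.
\]
The congruence $P_f\equiv(1+t)^n\pmod{1+t^3}$ gives the stated formula.

\smallskip
(4) Let $n=2m+1=4s+1$ with $s\geq 1$. We first recall the parity argument of \cite{LN}. The maps $f:\Lambda^k\to\Lambda^{k+3}$ and $f:\Lambda^{n-3-k}\to\Lambda^{n-k}$ have equal rank. For the odd number $k=(n-3)/2$, the map is given by the alternating form $\int fvv'$, so it has even rank. Hence the total rank $\rho$ of multiplication by $f$ is even. Since $3^m+u_n=\frac12P_f(1)=2^{n-1}-\rho$, the number $u_n$ is odd.

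For the upper bound, let $s'=s$ if $s\ne5,9$, and $s'=s-1$ otherwise. Then $s'$ is good. Let $g$ be a general form in $4s'-1$ variables, let $\ell$ be one of the variables, and let $\bar g$ be the reduction of $g$ modulo $\ell$. The form $g$ is thin, and $\bar g$ is thin by (1). The long exact sequence for the ideal $(\ell)$ shows that multiplication by $\ell$ factors as
\[
H^{-1/2}(g)\longrightarrow H^0(\bar g)\longrightarrow H^{1/2}(g).
\]
The first map is onto because $H^2(\bar g)=0$. The second is injective because $H^{-2}(\bar g)=0$. By \eqref{eq:thin}, the kernel of $\ell$ on $H^-(g)$ has dimension $\frac13\dim H^-(g)$.

There are either $2$ or $6$ further variables. In them take $F=0$ or $F=x_1x_2x_3+x_4x_5x_6$ respectively. In both cases $F$ is thin, and some quadric $X$ gives an isomorphism $H^-(F)\to H^+(F)$. In the second case this is the coupling $\cK_1\sim\cK_1$. The part of $H(g+F)$ of charge $-\frac32$ is $H^-(g)\otimes H^-(F)$, which has dimension $3^{m-1}$. The kernel of the cubic $\ell X$ on this part has dimension $3^{m-2}$. Lemma \ref{lem:pert} and semicontinuity give $u_n\le3^{m-2}$.
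\end{proof}

\end{document}
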